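\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cons}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{prf}{{\scshape Proof.}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Kr\"auter bound on permanents holds\\ for the frustration index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budrevich and Guterman proved the sharp bound, conjectured by Kr\"auter, for the permanent of a $(-1,1)$-matrix of given rank. We show that the rank can be replaced by the Hamming distance to the $(-1,1)$-matrices of rank one. For every $n\ge 9$ and $r\le n$, the permanent at distance at least $r$ is largest, in absolute value, for the matrix with $r$ negative diagonal entries. For $5\le n\le 8$ this holds apart from six pairs $(n,r)$. We also find the maximum asymptotically for $r=o(n^2)$, and exactly for $r=dn$, where $d$ is fixed and $n$ is a large multiple of $d$.
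\end{abstract}

\section{Introduction}

We study how large the permanent
$\per A=\sum_{\pi\in S_n}a_{1\pi(1)}\cdots a_{n\pi(n)}$
can be on the set $M_n(\pm1)$ of square matrices of order $n$ with entries $\pm1$. A {\em switching\/} multiplies some rows and columns by $-1$. Switchings, permutations of rows and of columns, and transposition generate the {\em standard transformations}, which preserve $|\per A|$. Let $D_{(n,r)}\in M_n(\pm1)$ be the matrix whose negative entries are the first $r$ diagonal entries.

The value $|\per A|=n!$ occurs only in rank one. Wang \cite{Wang} asked for the sharp bound for nonsingular matrices. After the partial results of \cite{KrSe,Seifter}, Kr\"auter \cite{Kr} proposed an answer for every rank, which was confirmed in \cite{BG}.

\begin{theorem}[Budrevich, Guterman]\label{BG}
Let $A\in M_n(\pm1)$, $n\ge5$, and $\rk A=r+1$. Then $|\per A|\le\per D_{(n,r)}$, and equality holds exactly when standard transformations reduce $A$ to $D_{(n,r)}$.
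\end{theorem}

To our knowledge this theorem has not been strengthened since. Related later work concerns Hadamard type inequalities \cite{Roos}, the range of the permanent on $M_n(\pm1)$ \cite{IR}, and stochastic matrices of bounded rank \cite{Lavi}.

A matrix of rank two can differ from every matrix of rank one in a quarter of its entries, and Theorem \ref{BG} then gives only the bound $(1-2/n)\,n!$. This suggests a finer parameter, known from signed graph theory, see \cite{Zas}.

\begin{defn}
Let $\nu(A)$ be the number of negative entries of $A$. The {\em frustration index\/} $f(A)$ is the minimum of $\nu$ over all switchings of $A$.
\end{defn}

Thus $f(A)$ is the least number of entries which must be changed to obtain a $(-1,1)$-matrix of rank one. In particular, $f(A)\ge\rk A-1$. Put
$$\mathcal E=\{(5,4),\ (5,5),\ (6,5),\ (6,6),\ (7,7),\ (8,8)\}.$$
Our main result is the following.

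\begin{theorem}\label{main}
Let $A\in M_n(\pm1)$, $n\ge5$, and $f(A)\ge r$, where $0\le r\le n$. If $(n,r)\notin\mathcal E$, then
$$|\per A|\le\per D_{(n,r)},$$
and equality holds exactly when standard transformations reduce $A$ to $D_{(n,r)}$. If $(n,r)\in\mathcal E$, then $|\per A|\le 24,\ 144,\ 720,\ 5760$ for $n=5,6,7,8$ respectively.
\end{theorem}

This contains Theorem \ref{BG} for all $n\ge7$ and for singular matrices of orders 5 and 6. Its proof does not use Theorem \ref{BG}.

Exceptions are unavoidable. Let the negative entries of $A$ fill a $2\times k$ block, $k=\lfloor n/2\rfloor$. Then $A$ has $2k$ disjoint $2\times2$ submatrices of rank two, so $f(A)=2k$. Also $\per A=((n-2k)^2-n)(n-2)!$. Hence the second bound of Theorem \ref{main} is attained for $(5,4)$, $(6,5)$, $(6,6)$ and $(8,8)$. In the last three cases it exceeds $\per D_{(n,r)}$. We do not determine the maximum for $(5,5)$ and $(7,7)$.

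Unlike the rank, the frustration index can exceed $n$. Let $M(n,r)$ be the maximum of $|\per A|$ over all $A\in M_n(\pm1)$ with $f(A)\ge r$.

\begin{theorem}\label{asym}
There is $\varepsilon>0$ such that, uniformly for $1\le r\le\varepsilon n^2$,
$$M(n,r)=n!\,\exp\Bigl(-\frac{2r}{n}+O\Bigl(\frac r{n^2}+\frac{r^2}{n^3}\Bigr)\Bigr).$$
\end{theorem}

\begin{theorem}\label{blocks}
Fix $d\ge2$ and let $n$ be a sufficiently large multiple of $d$. Let $L\in M_n(\pm1)$ be the matrix whose negative entries fill $n/d$ diagonal blocks of order $d$. Then $M(n,dn)=\per L$, and $L$ is the only extremal matrix up to standard transformations.
\end{theorem}

For $r$ of order $n^2$ we prove that $M(n,r)/n!$ is exponentially small, but we do not find the exact exponent.

The main step is to show that the permanent has no large local maxima, with respect to changing one sign, other than the matrices of rank one. Expansion along two distant rows is taken from \cite{BG}. We also use the theory of matching polynomials \cite{HL,Go}, an argument of Hoeffding \cite{Ho}, and a version of Zykov symmetrization. The combination of an integral formula with tree-like walks in Section \ref{S8} goes back to work on $(0,1)$-matrices, see \cite{GM,MW}.

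Section \ref{S2} fixes the notation. Section \ref{S3} studies an integral representing the permanent. Section \ref{S4} reduces Theorem \ref{main} to a structural statement, which is then proved by induction on $n$. A possible counterexample is described in Section \ref{S5}, the base is in Section \ref{S6}, and the step is in Section \ref{S7}. Theorems \ref{asym} and \ref{blocks} are proved in Section \ref{S8}.

\section{Definitions and Notations}\label{S2}

We write $J_n$ for the matrix of ones, and $A(\alpha|\beta)$ for $A$ without the rows $\alpha$ and the columns $\beta$. For $A$ of order $n$ put $p(A)=\per A/n!$, and let $\delta(n,r)=p(D_{(n,r)})$. A {\em line\/} is a row or a column. It is {\em clean\/} if all its entries equal $1$.

The {\em graph\/} of $A$ is the bipartite graph on the lines whose edges are the negative entries. If it has $m_k$ matchings with $k$ edges, then
\begin{equation}\label{rook}
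\per A=\sum_{k=0}^n(-2)^km_k\,(n-k)!.
\end{equation}
All numerical values of permanents below follow from this formula. In particular, $\delta(n,n)=\sum_{k\le n}(-2)^k/k!$, and $\per D_{(n,r)}$ takes the following values:
$$\begin{array}{c|ccccccccc}
n\backslash r&0&1&2&3&4&5&6&7&8\\ \hline
5&120&72&48&32&24&8\\
6&720&480&336&240&176&128&112\\
7&5040&3600&2640&1968&1488&1136&880&656\\
8&40320&30240&23040&17760&13824&10848&8576&6816&5504
\end{array}$$
For $n\ge5$ the number $\delta(n,r)$ strictly decreases in $r$, see \cite[Lemma 2]{KrSe}. Define
$$\theta_5=\theta_6=\tfrac15,\qquad\theta_7=\theta_8=\tfrac17,\qquad\theta_n=e^{-2}\Bigl(1-\frac1{50n}\Bigr)\quad(n\ge9).$$
For $n\ge9$ we have $|\delta(n,n)-e^{-2}|<2^{n+1}/(n+1)!<e^{-2}/(50n)$, so $0.135<\theta_n<\delta(n,n)$. Hence
\begin{equation}\label{exc}
\delta(n,r)>\theta_n\iff(n,r)\notin\mathcal E\qquad(n\ge5,\ 0\le r\le n).
\end{equation}

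Two rows $a,b$ split the columns into two {\em classes}: those where the rows agree and those where they differ. The size of the smaller class is the {\em distance\/} between the rows. The distance between columns is defined similarly. Distances are invariant under switchings. Laplace expansion along the rows $a,b$ gives
\begin{equation}\label{lap}
|\per A|\le2\sum|\per A(a,b|j,k)|,
\end{equation}
where the sum runs over the pairs $\{j,k\}$ contained in one class.

\begin{lemma}\label{cut}
Let $X\in M_N(\pm1)$, $N\ge4$.

{\bf 1.} If each line of $X$ has at most $N/4$ negative entries, then $f(X)=\nu(X)$.

{\bf 2.} A switching $Y\ne X$ of $X$ differs from $X$ in a whole line, or in at least $3N-4$ entries, or exactly in a {\em cross}. A cross consists of the $2N-2$ entries of a row and a column other than their common entry.
\end{lemma}

\begin{prf}
Negating all lines changes nothing, so we may assume that $\alpha$ rows and $\beta$ columns are negated, where $w=\alpha+\beta\le N$. This changes $Nw-2\alpha\beta\ge Nw-w^2/2\ge Nw/2$ entries. In Item 1 at most $Nw/4$ of them are negative. In Item 2 the cases $\alpha\beta=0$ and $\alpha=\beta=1$ give a whole line and a cross. Otherwise at least $3N-4$ entries change.
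\end{prf}

In particular $f(D_{(n,r)})=r$, so the first bound of Theorem \ref{main} is attained.

\section{Several inequalities for an integral representing the permanent}\label{S3}

Let $X=J_n-2B$, where $B$ has entries in $[0,1]$. Formula \eqref{rook} holds for $X$ if $m_k$ denotes the sum of the permanents of the $k\times k$ submatrices of $B$. We use the following facts on matching polynomials.

\begin{theorem}[Heilmann, Lieb \cite{HL}]\label{HL}
We have $\sum_k(-2)^km_kt^{n-k}=\prod_{i=1}^n(t-\mu_i)$ with real $\mu_1\ge\dots\ge\mu_n\ge0$. Replacing a line of $B$ by zeros does not increase $\mu_1$. If $B$ is a $(0,1)$-matrix with largest line sum $d$, then $2d\le\mu_1\le8d$.
\end{theorem}

We call $\mu_1,\dots,\mu_n$ the {\em roots\/} of $X$. For $X\in M_n(\pm1)$ their sum is $2\nu(X)$, and the number of nonzero roots is the size of a largest matching in the graph of $X$. For $\mu=(\mu_1,\dots,\mu_k)$ with $k\le N$ put
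$$\Phi_N(\mu)=\int_0^\infty e^{-t}\,t^{N-k}\prod_{i=1}^k(t-\mu_i)\,dt.$$
By \eqref{rook}, $\per X$ is the value of $\Phi_n$ at the roots of $X$. Write $c^{[k]}$ for $k$ copies of $c$, and $\mu\setminus i$ for $\mu$ without its $i$th coordinate. We have
\begin{align}
\Phi_N(x,\mu)&=\Phi_N(\mu)-x\,\Phi_{N-1}(\mu),\label{i1}\\
\Phi_N(x,y,\mu)&=\Phi_N(x+y,\mu)+xy\,\Phi_{N-2}(\mu),\label{i2}\\
\Phi_N(N,\mu)&=\textstyle\sum_i\mu_i\,\Phi_{N-2}(\mu\setminus i).\label{i3}
\end{align}
The first two identities are immediate. For the third, let $q$ be the monic polynomial of degree $N-1$ whose roots are the $\mu_i$ and zeros. Integration by parts gives $\int e^{-t}(t-N)q\,dt=\int e^{-t}(tq'-(N-1)q)\,dt$, which is the right-hand side.

\begin{lemma}[Hoeffding \cite{Ho}]\label{hoef}
Let $F$ be symmetric and affine in each variable, and $0<\ell\le\infty$. On a nonempty set $\{0\le\mu_i\le \ell,\ \sum\mu_i=S\}$ each extremum of $F$ is attained at a point whose coordinates lying in $(0,\ell)$ are all equal.
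\end{lemma}

\begin{prf}
Take an extremal point with the fewest coordinates in $(0,\ell)$. Suppose two of them differ. With their sum fixed, $F$ is affine in their product, which can move both ways. So $F$ is constant, and one of the two coordinates can be moved to $0$ or $\ell$, a contradiction.
\end{prf}

\begin{lemma}\label{gam}
Let $0\le k\le N$, $s=N-k+1$ and $c\ge0$. Then $\Phi_N(c^{[k]})>0$ in each of the following cases: $k$ is even; $k=1$ and $c<s$; $k=3$ and $c\le s+\frac12$; $k=5$ and $c\le s+1$; $k\ge7$ and $c\le s+\frac32$.
\end{lemma}

\begin{prf}
Put $I_k=\frac1{(s-1)!}\int_0^\infty e^{-t}t^{s-1}(t-c)^kdt$. This is positive for even $k$ and decreases in $c$ for odd $k$. We have $I_0=1$, $I_1=s-c$ and, integrating by parts,
$$I_{k+1}=(s+k-c)I_k+kc\,I_{k-1}.$$
For $c=s+\frac12$ we get $I_3=\frac c2-\frac38>0$. For $c=s+1$ we get $I_5=5c^2-6c>0$. For $c=s+\frac32\ge\frac52$ we get
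$$I_7=\tfrac{105}2c^3-\tfrac{693}8c^2-\tfrac{459}{32}c+\tfrac{2835}{128}>0,$$
and the recurrence then gives $I_k>0$ for all $k\ge7$.
\end{prf}

In the rest of this section $n\ge7$. Put $\sigma_7=27/2$, $\sigma_8=16$, and $\sigma_n=2n+1$ for $n\ge9$.

\begin{cons}\label{abc}
For $0\le k\le N$ and $c\ge0$ we have $\Phi_N(c^{[k]})>0$ if

{\rm(a)} $N=n-1$, $kc\le\sigma_n$ and $c<n-1$; or

{\rm(b)} $N=n-3$ and $(k+1)c\le\sigma_n-n+1$; or

{\rm(c)} $N=n-2$, $(k+1)c\le\sigma_n$, $k\ne1$ and $(n,k)\ne(7,5)$.
\end{cons}

\begin{prf}
We check the conditions of Lemma \ref{gam} for odd $k$. In (a) the case $k=1$ is clear. For $k=3$, $k=5$ and $k\ge7$ the numbers $3(n-\frac52)$, $5(n-4)$ and $k(n-k+\frac32)\ge\frac52(n-1)$ are at least $\sigma_n$. In (b), for $k=1$, $k=3$ and $k\ge5$ the numbers $2(n-3)$, $4(n-\frac92)$ and $(k+1)(n-1-k)\ge2(n-2)$ exceed $\sigma_n-n+1$. In (c), for $k=3$, $k=5$ and $k\ge7$ the numbers $4(n-\frac72)$, $6(n-5)$ and $(k+1)(n-k+\frac12)\ge\frac52(n-1)$ are at least $\sigma_n$.
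\end{prf}

\begin{lemma}\label{pos}
If $\mu\in[0,n-1]^{n-1}$ and $\sum\mu_i\le\sigma_n$, then $\Phi_{n-1}(\mu)\ge0$. The inequality is strict if all $\mu_i<n-1$ and $\sum\mu_i<\sigma_n$.
\end{lemma}

\begin{prf}
First let $\mu=(n-1,\mu')$. Lemma \ref{hoef} with $\ell=\infty$ reduces the claim to the case $\mu'=c^{[b]}$, $bc\le\sigma_n-n+1$. By \eqref{i3} the value is then $bc\,\Phi_{n-3}(c^{[b-1]})$, which is nonnegative by Corollary \ref{abc}(b). By Lemma \ref{hoef} with $\ell=n-1$ it remains to consider $\mu=c^{[k]}$ with $c<n-1$. This is Corollary \ref{abc}(a).

Suppose $\Phi_{n-1}(\mu)=0$ under the strict hypotheses. A positive coordinate can be moved both ways, so $\Phi_{n-1}$ vanishes identically in it, and we may replace it by $0$. Repeating this gives $(n-1)!=0$, which is absurd.
\end{prf}

\begin{lemma}\label{up}
Let $\mathcal R=\{\mu\in[0,n-1]^n:\sum\mu_i\le\sigma_n\}$ and $\mu\in\mathcal R$.

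{\bf 1.} If some $\mu_i=n-1$ or $\sum\mu_i=\sigma_n$, then $\Phi_n(\mu)\le\theta_n\,n!$.

{\bf 2.} Let $r$ be an integer with $\sum\mu_i=2r<\sigma_n$, and let $\mu$ have at most $r$ nonzero coordinates. Then $\Phi_n(\mu)\le\per D_{(n,r)}$, strictly if there are fewer than $r$ of them.
\end{lemma}

\begin{prf}
By \eqref{i1} and Lemma \ref{pos}, $\Phi_n$ is nonincreasing in each variable on $\mathcal R$. So if some $\mu_i=n-1$, then $\Phi_n(\mu)\le\Phi_n(n-1)=(n-1)!\le\theta_nn!$. Also, by \eqref{i2}, splitting one coordinate of $c^{[b]}$, $b<n$, into two halves increases $\Phi_n$ by
\begin{equation}\label{split}
\tfrac14c^2\,\Phi_{n-2}(c^{[b-1]}).
\end{equation}

{\bf 1.} By Lemma \ref{hoef} it suffices to consider a maximum point of the form $c^{[b]}$ with $bc=\sigma_n$ and $c<n-1$. Here $b\ge3$. By \eqref{split} and Corollary \ref{abc}(c), either $b=n$ or $(n,b)=(7,6)$. For $n=7$ the two values are $712.9\ldots$ and $709.3\ldots$, both less than $720$. For $n=8$ the value is $5504<5760$. For $n\ge9$ we have $c=2+1/n$ and
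$$\frac{\Phi_n(c^{[n]})}{n!}=\sum_{k\le n}\frac{(-c)^k}{k!}\le e^{-c}+\frac{c^{n+1}}{(n+1)!}\le e^{-2}\Bigl(1-\frac{0.9}n\Bigr)+\frac{0.005}n<\theta_n.$$

{\bf 2.} Maximize $\Phi_n$ over the points of $[0,n-1]^r$ with sum $2r$. By \eqref{exc} the maximum is at least $\Phi_n(2^{[r]})=\per D_{(n,r)}>\theta_nn!$. So no maximum point has a coordinate $n-1$.

Suppose a maximum point has a zero coordinate. Lemma \ref{hoef} then gives a maximum point $c^{[b]}$ with $b<r$. The number \eqref{split} is positive by Corollary \ref{abc}(c) and Lemma \ref{gam}, unless $b=2$ and $c=r=n-2$. In that case the value is $n!/(n-1)<\per D_{(n,n-2)}$. Both alternatives contradict maximality. Thus maximum points have no zero coordinates, and by Lemma \ref{hoef} one of them is $2^{[r]}$.
\end{prf}

\section{Admissible matrices}\label{S4}

\begin{defn}
A matrix $H\in M_n(\pm1)$, $n\ge5$, is {\em admissible\/} if it can be obtained from $J_n$ by changing one sign at a time so that $p>\theta_n$ holds throughout, including for $H$.
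\end{defn}

\begin{proposition}\label{adm}
Let $H$ be admissible of order $n$. Then $\nu(H)\le n$ and $\per H\le\per D_{(n,\nu(H))}$, with equality only if the graph of $H$ is a matching. If $n=5$, the graph is a matching with at most three edges. If $n\ge7$, then also:

{\bf 1.} All roots of $H$ are less than $n-1$, and each line has at most $(n-2)/2$ negative entries. For $n=7,8$ we have $\nu(H)\le n-1$.

{\bf 2.} All $\per H(i|j)$ are positive. Replacing negative entries of $H$ by $1$ gives an admissible matrix with larger permanent.
\end{proposition}

\begin{prf}
Let $n\ge7$. Joining consecutive matrices by segments, we get a path from $J_n$ to $H$ on which $p>\theta_n$. The roots vary continuously along it. By Lemma \ref{up}.1 the largest root never reaches $n-1$ and the sum of the roots never reaches $\sigma_n$. With Theorem \ref{HL} this gives Item 1 and $\nu(H)\le n$. Lemma \ref{up}.2 gives the bound and its equality case. Lemma \ref{pos} applies to the roots of $H(i|j)$, so $\per H(i|j)>0$. Replacing $h_{ij}=-1$ by $1$ adds $2\per H(i|j)$ to the permanent, and Item 2 follows.

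For $n=5,6$ we use \eqref{rook} directly. If $n=5$, the only graphs with at most four edges and permanent greater than $24$ are the matchings with at most three edges. If $n=6$, the graphs with at most four edges and permanent greater than $144$ are the matchings, the path with two edges (permanent $240$), and this path together with a disjoint edge (permanent $192$). Adding an edge to a matching with four edges gives $128$, $112$ or $80$. So no other graph can be reached.
\end{prf}

The next three sections prove the following statement.

\begin{theorem}\label{struct}
If $A\in M_n(\pm1)$, $n\ge5$, and $|p(A)|>\theta_n$, then some switching of $A$ is admissible.
\end{theorem}

It implies Theorem \ref{main} in the same order. Indeed, let $f(A)\ge r$ and $|p(A)|>\theta_n$, and let $H$ be an admissible switching of $A$. Then $\nu(H)\ge r$, so
$$|\per A|=\per H\le\per D_{(n,\nu(H))}\le\per D_{(n,r)}.$$
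Equality forces the graph of $H$ to be a matching with $r$ edges. Both parts of Theorem \ref{main} now follow from \eqref{exc}.

\section{Properties of a counterexample}\label{S5}

Suppose Theorem \ref{struct} fails in order $n$ and holds in all orders from $5$ to $n-1$. Let $\tau(A)$ be the number of $2\times2$ submatrices of $A$ of rank two. It equals the sum of $h(n-h)$ over all pairs of rows, where $h$ is their distance. Among the counterexamples of order $n$ with the largest $|p|$, choose $A$ with the least $\tau$. We call such a matrix {\em critical}. Standard transformations preserve this property. Put $c_{ij}=|p(A(i|j))|$.

\begin{lemma}\label{crit}
A critical matrix $A$ and its transpose have the following properties.

{\bf C1.} $a_{ij}\,p(A(i|j))\,p(A)\ge0$ for all $i,j$. Hence $|p(A)|$ is the mean of the $c_{ij}$ over any line.

{\bf C2.} No two rows are at distance $1$.

{\bf C3.} If the rows $i,i'$ are at distance $2$, with smaller class $\{y,z\}$, then
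$$c_{iy}+c_{i'y}=\frac2{n-1}\,|p(A(i,i'|y,z))|.$$

{\bf C4.} Deleting two columns never leaves a matrix of rank one.
\end{lemma}

\begin{prf}
Let $A'$ be obtained by changing the sign of $a_{ij}$, so that $p(A')=p(A)-\frac2na_{ij}p(A(i|j))$. Suppose $a_{ij}p(A(i|j))p(A)\le0$. Then $p(A')$ has the sign of $p(A)$, and $|p(A')|\ge|p(A)|$. Moreover $A'$ is a counterexample, since a switching which makes $A'$ admissible would make $A$ admissible too. The maximality of $|p(A)|$ now gives C1.

For any two rows $i,i'$, C1 and expansion along a row give
$$c_{iy}+c_{i'y}=\frac1{n-1}\Bigl|\sum_{k\ne y}(a_{iy}a_{i'k}+a_{i'y}a_{ik})\,p(A(i,i'|y,k))\Bigr|.$$
This proves C3. If the rows differ only in the column $y$, it gives $c_{iy}=c_{i'y}=0$. Then replacing either row by a copy of the other gives a counterexample with the same permanent. The values of $\tau$ for these two matrices add up to $2\tau(A)-2(n-1)$, contrary to the choice of $A$. This proves C2.

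For C4, suppose that after a switching all columns except $y$ and $z$ are clean. Let $Z$ be the sum of the column $z$. Then $p(A(i|y))=(Z-a_{iz})/(n-1)$. If $|Z|\ge2$, the column $y$ is constant by C1. By the same argument so is the column $z$, and $A$ is a switching of $J_n$. If $|Z|\le1$, then C1 gives $|p(A)|=1/(n-1)$ for even $n$ and $|p(A)|=1/n$ for odd $n$. Neither value exceeds $\theta_n$.
\end{prf}

\section{Matrices of small sizes}\label{S6}

Given two rows of a critical matrix $A$, let $T$ and $U$ be their classes, $|T|\le|U|$, and let $K$ be the matrix of the other rows. By C2:
\begin{equation}\label{cls}
\text{no column of $K$ from $T$ is proportional to a column of $K$ from $U$.}
\end{equation}

\begin{lemma}
There is no critical matrix of order $5$ or $6$.
\end{lemma}

\begin{prf}
Since $\rk A>1$, we can take two rows with $|T|\in\{2,3\}$.

{\bf 1.} Let $n=5$. A matrix of order $3$ has permanent $\pm2$ unless it has rank one. Three of the four submatrices in \eqref{lap} meet both classes. By \eqref{cls}, $|\per A|\le2(6+3\cdot2)=24$.

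{\bf 2.} Let $n=6$. A matrix of order $4$ with two rows or two columns at distance $2$ has $|\per|\le8$ by \eqref{lap}. Any other matrix of order $4$ reduces to $J_4$ or $D_{(4,1)}$, with permanent $24$ or $12$, and has three proportional columns. If $|T|=3$, all six submatrices in \eqref{lap} meet both classes, so $|\per A|\le2\cdot6\cdot12=144$. If $|T|=2$, six of the seven submatrices have two columns in each class, so $|\per A|\le2(24+6\cdot8)=144$.

In both cases $|p(A)|\le\theta_n$, a contradiction.
\end{prf}

\begin{lemma}
There is no critical matrix of order $7$.
\end{lemma}

\begin{prf}
We show that $|\per A|\le720$.

{\bf 1.} Suppose two rows (or, after transposition, two columns) are at distance $3$. The sum in \eqref{lap} has three terms $P_t$ for the column sets $U\cup\{t\}$, $t\in T$, and six terms $P_{uv}$ for the column sets $T\cup\{u,v\}$, $u,v\in U$. We need their sum $\Sigma$ to be at most $360$.

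By the case $n=5$, a term greater than $24$ comes from a matrix reducible to $D_{(5,r)}$ with $r\le3$, and equals $120$, $72$, $48$ or $32$. Such a matrix has $5-r$ mutually proportional columns and no other proportional pairs. By \eqref{cls}, $P_t\le72$ and $P_{uv}\le48$. Below, proportionality refers to columns of $K$.

{\bf 1.1.} Let all columns of $U$ be proportional. If some $P_{uv}>24$, then $K$ switches to a matrix whose graph is a matching with three edges. So two rows of $A$ are at distance $1$, contrary to C2. Hence $\Sigma\le3\cdot72+6\cdot24=360$.

{\bf 1.2.} Otherwise $P_t\le48$. If the columns of $T$ are not all proportional, then $P_{uv}\le32$ and $\Sigma\le336$. So we may assume that they are clean in $K$. Each $P_{uv}$ now equals $48$ or is at most $24$, and the latter holds if $u,v$ are proportional. If three columns of $U$ are proportional, then $\Sigma\le6\cdot48+3\cdot24=360$.

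If not, then $P_t\le32$, and $\Sigma>360$ requires $P_{uv}=48$ for at least five pairs. After a switching, each column of $U$ then has exactly one negative entry in $K$, and at most two of these four entries share a row with another one. So $K$ has a clean row and a row with exactly one negative entry, contrary to C2.

{\bf 2.} Suppose all distances are $0$ or $2$. Switch so that the first row is clean and each other row has $0$ or $2$ negative entries. The resulting pairs of columns intersect each other, so the distinct pairs form a star or a triangle. If they cover all seven columns, then negating the center of the star gives $D_{(7,7)}$ up to permutations, with permanent $656$.

Otherwise there is a clean column, and each column has $0$, $2$ or $5$ negative entries. Two leaves of a star would have two negative entries each, in different rows, and so would be at distance $3$. A star with one leaf is excluded by C4. The sides of a triangle must occur with multiplicities $(1,1,1)$ or $(1,1,4)$. In both cases $A$ switches to a matrix whose graph is a $6$-cycle, with permanent $336$.
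\end{prf}

\section{Matrices of size greater than 7}\label{S7}

Let $A$ be critical of order $n\ge8$, and put $m=n-1$. Call a position $(i,j)$ {\em large\/} if $c_{ij}>\theta_m$. By the induction hypothesis, $A(i|j)$ then has an admissible switching.

\subsection{Admissible submatrices}

In this subsection $(a,y)$ is a large position, and $A$ is switched so that $H=A(a|y)$ is admissible. Lines of $H$ keep their indices from $A$. Put $R_{lk}=p(H(l|k))>0$, and for $l\ne a$ let
$$\xi_l=p(A(l|y))=\frac1m\sum_{k\ne y}a_{ak}R_{lk}.$$

\begin{lemma}\label{two}
Some $\xi_l$ is nonpositive. Outside the column $y$, the row $a$ has at least two entries of each sign.
\end{lemma}

\begin{prf}
{\bf 1.} If all $\xi_l>0$, then by C1 the whole column $y$ is constant. Suppose the row $a$ is constant outside the column $y$. After negating it if necessary, all $\xi_l>0$. So $A$ switches to $H$ bordered by a clean row and a clean column. This matrix has the same nonzero roots as $H$. By Theorem \ref{HL} and Lemma \ref{pos}, all its submatrices of order $m$ have positive permanent. By C1 it is constant, which is impossible.

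Thus the row $a$ is not constant outside the column $y$. By symmetry the column $y$ is not constant outside the row $a$. Hence some $\xi_l\le0$, for either sign of the row $a$.

{\bf 2.} Suppose that outside the column $y$ the row $a$ has exactly one negative entry, in the column $t$. We claim that
\begin{equation}\label{one}
\xi_l\le0\quad\Longrightarrow\quad\nu(H(l|t))\le1.
\end{equation}
Indeed, $\xi_l=\frac1m\sum_kR_{lk}-\frac2mR_{lt}\ge p(H)-\frac2mR_{lt}$. So $\xi_l\le0$ gives
$$R_{lt}>\frac{m\theta_m}2>\delta(m-1,2)=1-\frac4{m-1}+\frac4{(m-1)(m-2)}.$$
The second inequality is trivial for $m\ge15$ and is checked directly for $7\le m\le14$. By Theorem \ref{main} in order $m-1$, some switching of $H(l|t)$ has at most one negative entry. It differs from $H(l|t)$ in at most $m/2<m-1$ entries of each line, and in at most $m+1<2(m-1)-2$ entries in total. By Lemma \ref{cut}.2 the two matrices coincide. This proves \eqref{one}.

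{\bf 3.} By Item 1 and \eqref{one}, at most $2+(m-2)/2<m$ rows of $H$ are not clean. Let $o$ be a clean row of $H$. By C2, $a_{oy}=-a_{ay}$, so $\xi_o\le0$ by C1. The matrix $A(|t,y)$ consists of $H(o|t)$ and two clean rows. By \eqref{one} it has at most one negative entry. One such entry contradicts C2 for columns, and none contradicts C4.
\end{prf}

\begin{lemma}\label{agree}
Let $(o,j)$ be large, $o\ne a$, and let the row $o$ of $H$ have $d$ negative entries. Switch $A$ again so that $A(o|j)$ becomes an admissible matrix $H'$. Then, up to sign, the row $o$ has at most $d+1$ negative entries outside the column $j$. In particular, $d\ge1$.
\end{lemma}

\begin{prf}
Consider a common submatrix of order $N=n-2$ of $A(a|y)$ and $A(o|j)$. Its copies in $H$ and $H'$ are switchings of each other. By Proposition \ref{adm} they differ in at most $m-2<N$ entries of each line. In total they differ in at most $\nu(H)+\nu(H')<3N-4$ entries, since this sum is at most $12$ for $n=8$ and at most $2n-2$ for $n\ge9$.

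Suppose they differ in a cross. Each of its two lines has $m-2$ entries, so exactly $(m-2)/2$ of them are negative in $H$. Then $m$ is even, $m\ge8$, and the graph of $H$ contains two disjoint stars with $(m-2)/2$ edges each. By Proposition \ref{adm}.2 and \eqref{rook},
$$p(H)\le1-\frac{2(m-2)}m+\frac{(m-2)^2}{m(m-1)}=\frac1{m-1}\le\theta_m,$$
a contradiction.

By Lemma \ref{cut}.2 the copies coincide. So the second switching multiplies all columns other than $y,j$ by the same sign, and the first claim follows. The second follows from Lemma \ref{two} applied to $(o,j)$.
\end{prf}

\begin{proposition}
There is no critical matrix of order $n=8$ or $n\ge10$.
\end{proposition}

\begin{prf}
Here $\theta_m\le\theta_n$, so by C1 every line contains a large position. By Lemma \ref{agree} and its transpose, no admissible switching of a submatrix of order $m$ has a clean line. Such a matrix has at most $m$ negative entries, so it is $D_{(m,m)}$ up to permutations. Proposition \ref{adm}.1 then gives $m\ge9$.

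Apply Lemma \ref{agree} with $d=1$, and take $(o,j)$ as the new position $(a,y)$. We may assume that the row $a$ has at most two negative entries outside the column $y$. Each $R_{lk}$ equals $\delta(m-1,m-1)$ or $\delta(m-1,m-2)$, and both numbers lie in $(0.135,0.2)$. Hence $m\xi_l\ge7\cdot0.135-2\cdot0.2>0$ for all $l$, contrary to Lemma \ref{two}.
\end{prf}

\subsection{Matrices of size 9}

Here $\theta_9<\theta_8=1/7$, so large positions have to be found by another argument.

\begin{lemma}\label{nine}
A critical matrix of order $9$ has a large position.
\end{lemma}

\begin{prf}
Suppose all $c_{ij}\le1/7$. By C1, any two of the $c_{ij}$ in one line have sum greater than $9\cdot0.135-1=0.215$.

{\bf 1.} Let the rows $i,i'$ be at distance $2$, with smaller class $\{y,z\}$. By C3, $|p(A(i,i'|y,z))|>0.86>\delta(7,1)$. So this submatrix has rank one, and we switch it to $J_7$. The rows $i,i'$ are proportional outside the columns $y,z$. By C2 the columns $y,z$ are proportional outside the rows $i,i'$. By C4 none of these four vectors of length $7$ is constant.

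Hence two other rows $l,l'$ differ exactly in the columns $y,z$. The matrix $A(l,l'|y,z)$ has a clean row and a nonconstant row. But by the same argument it has rank one, a contradiction. Columns are treated similarly, so all distances in $A$ are $0$, $3$ or $4$.

{\bf 2.} Take two rows $a,b$ at distance $3$ or $4$. The sum in \eqref{lap} has at most $18$ terms. So some $H=A(a,b|y,z)$ has $|p(H)|\ge2|p(A)|>0.27>\delta(7,5)$. Switch so that $H$ is admissible. Its graph has at most four edges and degrees at most $2$.

The clean columns of $H$ are at distance at most $2$ in $A$, so they are equal in $A$. The same holds for the clean rows. By negating some of $a,b,y,z$ we make all these lines clean in $A$. Now every line of $A$ which is not clean has at least three negative entries. In particular, a row of degree $1$ in $H$ is negative in both columns $y,z$. Two such rows are not at distance $2$, so they have the same neighbor in the graph of $H$. The same holds for columns.

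{\bf 3.} Thus, if the graph of $H$ is not a path with at most two edges, it is a path with three edges, a pair of disjoint paths with two edges each, or a $4$-cycle. These give $\per H=1200$, $1200$ and $240$, all less than $0.27\cdot7!$. So, up to transposition, the negative entries of $A$ lie in three rows and four columns. By Item 2 they fill a $3\times3$ or a $3\times4$ block. Then $|p(A)|$ equals $2/21$ or $1/21$, which is less than $\theta_9$.
\end{prf}

\begin{proposition}
There is no critical matrix of order $9$.
\end{proposition}

\begin{prf}
{\bf 1.} Let $(a,y)$ be large and $H=A(a|y)$ admissible. Since $\nu(H)\le7$, the matrix $H$ has a clean row $o$ and a clean column. By C2 we can choose the signs of the row $a$ and the column $y$ so that all clean lines of $H$ are clean in $A$. By Lemma \ref{two}, $H\ne J_8$.

In order $8$, a $4$-cycle gives $p=1/7$ and a $6$-cycle gives $p=2/21$. By Proposition \ref{adm}.2 the graph of $H$ contains neither, so it is a forest. Up to transposition, some row $l$ of $H$ has exactly one negative entry, in a column $j$. By C2, the rows $o,l$ of $A$ differ exactly in the columns $j,y$. Put $Q=A(o,l|j,y)$.

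{\bf 2.} Let $|p(Q)|\le3/7$. By C3, $c_{oj}+c_{oy}\le3/14$. The other seven numbers $c_{ok}$ have sum greater than $9\cdot0.135-3/14>1$. So the row $o$ contains a large position, contrary to Lemma \ref{agree}.

{\bf 3.} Let $|p(Q)|>3/7$. In order $7$ the path with two edges gives $p=3/7$, and $\delta(7,3)<3/7$. So $Q$ has a switching $Q'$ whose graph is a matching with at most two edges. On the $6\times7$ block $H(o,l|j)$, the matrices $Q$ and $Q'$ differ in at most four entries of each line and in at most eight entries in total. By Lemma \ref{cut}.2, applied to the $6\times6$ submatrices, they agree on this block.

At least five columns of the block are therefore clean in $H$, and hence in $A$. So the row $a$ is not negated in $Q'$, and $Q=Q'$. The matrix $A(|j,y)$ consists of $Q$ and two clean rows. This contradicts C2 for columns if $\nu(Q)>0$, and C4 if $\nu(Q)=0$.
\end{prf}

There are no critical matrices of any order. This proves Theorems \ref{struct} and \ref{main}.

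\section{Matrices with large frustration index}\label{S8}

In this section $n$ is sufficiently large.

\begin{lemma}\label{far}
There is an absolute constant $\gamma>0$ such that $f(A)\ge10^{-4}n^2$ implies $|p(A)|\le e^{-\gamma n}$.
\end{lemma}

\begin{prf}
The sum of the distances from the first row to the others is at least $f(A)$. So two rows are at distance $h\ge f(A)/n$. By \eqref{lap}, some submatrix $A'$ of order $n-2$ satisfies $|p(A)|\le(1-h/n)|p(A')|$. Also $f(A')\ge f(A)-4n$. Repeat this step $\lfloor10^{-5}n\rfloor$ times. Each factor is at most $1-6\cdot10^{-5}$.
\end{prf}

\begin{lemma}\label{root}
If $\nu(A)=f(A)\le10^{-4}n^2$, then all roots of $A$ are less than $1.1n$.
\end{lemma}

\begin{prf}
All degrees $d_v$ in the graph $G$ of $A$ are at most $n/2$. For an induced subgraph $F$, let $\alpha(F)=\sum_k(-1)^km_k(F)x^{|V(F)|-2k}$. Then $\alpha(G)=\prod_i(x^2-\mu_i/2)$, and
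$$\alpha(F)=x\,\alpha(F-v)-\sum_{u\sim v}\alpha(F-v-u).$$
Fix $x\ge\sqrt{0.55n}$ and put $\kappa_v=1.01+40d_v/n$. We show by induction on $|V(F)|$ that $\alpha(F)>0$ and $x\,\alpha(F-v)\le\kappa_v\,\alpha(F)$. Since $\sum_{u\sim v}d_u\le\nu(A)$, the recurrence gives
$$\frac{\alpha(F)}{x\,\alpha(F-v)}\ge1-\frac1{x^2}\sum_{u\sim v}\kappa_u\ge1-\frac{1.01\,d_v/n+0.004}{0.55}\ge\frac1{\kappa_v}.$$
By convexity it suffices to check the last inequality at $d_v=0$ and $d_v=n/2$, where it holds. Hence $\alpha(G)>0$ for all such $x$.
\end{prf}

Let $\mathsf T$ be a random variable with density $e^{-t}t^n/n!$ on $(0,\infty)$, so that $p(A)=\mathbb E\prod_i(1-\mu_i/\mathsf T)$. We use the Chernoff bound $\mathbb P(\mathsf T\le\rho n)\le(\rho e^{1-\rho})^n$ for $\rho<1$. If $\nu=\nu(A)\le10^{-4}n^2$, then $\prod|t-\mu_i|\le(t+2\nu/n)^n$. So the range $\mathsf T<0.9n$ contributes at most $e^{2\nu/n}\,\mathbb P(\mathsf T\le0.9002n)\le e^{-n/200}$ in absolute value. Thus
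\begin{equation}\label{tail}
p(A)=\mathbb E\Bigl[\mathbf 1_{\mathsf T\ge0.9n}\prod_i\Bigl(1-\frac{\mu_i}{\mathsf T}\Bigr)\Bigr]+O(e^{-n/200}).
\end{equation}

{\scshape Proof of Theorem \ref{asym}.}
For small $\varepsilon$, the exponentially small terms in Lemma \ref{far} and \eqref{tail} are absorbed by the stated error term.

{\bf 1.} For the upper bound we may assume that $r\le\nu(A)=f(A)\le10^{-4}n^2$. We have $|1-u|\le e^{-u}$ for $0\le u\le11/9$. By Lemma \ref{root} and the inequality $1/t\ge2/n-t/n^2$, the main term of \eqref{tail} is at most
$$\mathbb E\,e^{-2r/\mathsf T}\le e^{-4r/n}\Bigl(1-\frac{2r}{n^2}\Bigr)^{-n-1}=\exp\Bigl(-\frac{2r}n+O\Bigl(\frac r{n^2}+\frac{r^2}{n^3}\Bigr)\Bigr)$$
in absolute value.

{\bf 2.} For the lower bound take any graph with $r$ edges and degrees at most $d=\lceil r/n\rceil$. Its matrix has $f=r$ by Lemma \ref{cut}.1, and $\mu_1\le8d$ by Theorem \ref{HL}. For $t\ge0.9n$ we get
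$$\prod_i(1-\mu_i/t)\ge\exp\bigl(-2r/t-O(rd/n^2)\bigr).$$
Since $\mathbb E(1/\mathsf T)=1/n$, Jensen's inequality gives $\mathbb E\,e^{-2r/\mathsf T}\ge e^{-2r/n}$. It remains to apply \eqref{tail}.
\hfill$\Box$\medskip

{\scshape Proof of Theorem \ref{blocks}.}
Implied constants may depend on $d$. By the previous proof, $f(L)=dn$ and $p(L)=(1+o(1))e^{-2d}$. Let $f(A)\ge dn$ and $|p(A)|\ge p(L)$. By Lemma \ref{far} we may assume that $\nu(A)=f(A)\le10^{-4}n^2$.

{\bf 1.} Suppose $\mu_1\ge n/2$. For $0.9n\le t\le1.1n$, Lemma \ref{root} gives $|1-\mu_1/t|\le0.9e^{-\mu_1/t}$. Since $\mathsf T/n\to1$ in probability, \eqref{tail} gives $|p(A)|\le(0.9+o(1))e^{-2d}$, a contradiction. So $\mu_1<n/2$.

{\bf 2.} The {\em path tree\/} of a vertex $v$ has as its vertices the paths of the graph starting at $v$, each joined to its extensions by one edge. Let $w_k(v)$ be the number of closed walks of length $2k$ from its root. Godsil \cite{Go} proved that $\sum_vw_k(v)=2\sum_i(\mu_i/2)^k$. Hence for $t\ge0.9n$,
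\begin{equation}\label{walk}
-\ln\prod_i\Bigl(1-\frac{\mu_i}t\Bigr)=\sum_v\sum_{k\ge1}\frac{2^{k-1}}{k\,t^k}\,w_k(v).
\end{equation}
Let $w_k^0\le d^{2k}$ be the value of $w_k$ in $K_{d,d}$, and put $Y=\sum_v(d_v-d)^2$. We have $\sum_vw_1(v)=\sum_vd_v\ge2nd$ and $\sum_vw_2(v)=\sum_v(2d_v^2-d_v)$. Therefore
$$\sum_v(w_1(v)-w_1^0)\ge0,\qquad\sum_v(w_2(v)-w_2^0)\ge2Y.$$

Only $O(Y)$ vertices lie within three edges of a vertex of degree other than $d$. For them we use $w_k(v)\ge0$ when $k\ge3$. For any other vertex $v$ we have $w_3(v)=w_3^0$ and $w_4(v)=w_4^0+2(\eta_0-\eta(v))$. Here $\eta(v)$ counts the $4$-cycles through $v$, and $\eta_0=\binom d2(d-1)$. Moreover $\eta(v)<\eta_0$ unless the component of $v$ is $K_{d,d}$. Let $W$ be the number of these other vertices which lie outside the components $K_{d,d}$.

{\bf 3.} For $0.9n\le t\le2n$, the value of \eqref{walk} for $A$ exceeds its value for $L$ by at least
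$$\frac{2Y}{t^2}-O\Bigl(\frac Y{n^3}\Bigr)+\frac{4W}{t^4}-O\Bigl(\frac W{n^5}\Bigr).$$
This is at least $n^{-4}/5$ unless $Y=W=0$. The event $\mathsf T>2n$ has exponentially small probability, so in that case \eqref{tail} gives $|p(A)|<p(L)$. Hence $Y=W=0$, and the graph of $A$ is a disjoint union of copies of $K_{d,d}$.
\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BG} M.V. Budrevich, A.E. Guterman, Kr\"auter conjecture on permanents is true, J. Combin. Theory Ser. A 162 (2019), 306--343.
\bibitem{Go} C.D. Godsil, Matchings and walks in graphs, J. Graph Theory 5 (1981), 285--297.
\bibitem{GM} C.D. Godsil, B.D. McKay, Asymptotic enumeration of Latin rectangles, J. Combin. Theory Ser. B 48 (1990), 19--44.
\bibitem{HL} O.J. Heilmann, E.H. Lieb, Theory of monomer-dimer systems, Comm. Math. Phys. 25 (1972), 190--232.
\bibitem{Ho} W. Hoeffding, On the distribution of the number of successes in independent trials, Ann. Math. Statist. 27 (1956), 713--721.
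\bibitem{IR} D. Ingram, A. Razborov, On the range of the permanent of $(\pm1)$-matrices, arXiv:2507.09433.
\bibitem{Kr} A.R. Kr\"auter, Recent results on permanents of $(1,-1)$-matrices, Ber. Math.-Statist. Sekt. Forschungsgesellsch. Joanneum 249 (1985).
\bibitem{KrSe} A.R. Kr\"auter, N. Seifter, Some properties of the permanent of $(1,-1)$-matrices, Linear Multilinear Algebra 15 (1984), 207--223.
\bibitem{Lavi} Y. Lavi, The maximum permanent of a stochastic matrix of bounded rank, arXiv:2609.27911.
\bibitem{MW} B.D. McKay, I.M. Wanless, Maximising the permanent of $(0,1)$-matrices and the number of extensions of Latin rectangles, Electron. J. Combin. 5 (1998), R11.
\bibitem{Roos} B. Roos, New inequalities for permanents and hafnians and some generalizations, arXiv:1906.06176.
\bibitem{Seifter} N. Seifter, Upper bounds for permanents of $(1,-1)$-matrices, Israel J. Math. 48 (1984), 69--78.
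\bibitem{Wang} E.T.H. Wang, On permanents of $(1,-1)$-matrices, Israel J. Math. 18 (1974), 353--361.
\bibitem{Zas} T. Zaslavsky, Negative (and positive) circles in signed graphs: a problem collection, arXiv:1701.07963.
\end{thebibliography}
\end{document}
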